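\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\allowdisplaybreaks[1]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newenvironment{pr}[1]{\noindent{\bf Proof of #1.}\ }{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\nabla}
\newcommand{\pt}{\partial}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Sm}{\mathcal S}
\newcommand{\V}{\mathcal V}

\begin{document}
\title[Chemotaxis with indirect signal production in $\R^4$]
{Global existence and boundedness up to the critical mass for a fully
parabolic chemotaxis system with indirect signal production in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cauchy problem for the fully parabolic chemotaxis system with indirect
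signal production is considered in $\R^4$, with no symmetry, moment or entropy
assumption on the data. We show that every solution of mass at most
$M_c=(8\pi)^2d_1d_2$ is global, and that each larger mass admits finite-time
blow-up. Below $M_c$, all solutions are bounded and the cell density decays like
$t^{-2}$, which settles a conjecture of Hosono and Lauren\c{c}ot. If at least
one of the two signals is degraded, then the same holds at the mass $M_c$
itself, and the density is asymptotic to a multiple of the heat kernel.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with nonnegative solutions to
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\pt_t u-\Delta u+\N\cdot(u\N v)=0, & t>0,\ x\in\R^4,\\
&\pt_t v-d_1\Delta v+\lm_1v=w, & t>0,\ x\in\R^4,\\
&\pt_t w-d_2\Delta w+\lm_2w=u, & t>0,\ x\in\R^4,\\
&(u,v,w)(0,x)=(u_0,v_0,w_0)(x), & x\in\R^4,
\end{aligned}
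\right.
\end{equation}
where $d_1,d_2>0$ and $\lm_1,\lm_2\ge0$. Our aim is to find the exact range of
masses for which all solutions are global, and to describe these solutions for
large times. Throughout, we write
\[
M:=\|u_0\|_1>0,\qquad M_c:=(8\pi)^2d_1d_2,\qquad
G_t(x):=(4\pi t)^{-2}e^{-|x|^2/4t}.
\]

In the Keller--Segel model \cite{KS}, cells of density $u$ climb the gradient of
a signal $v$ which they secrete themselves. That model is mass critical in the
plane. For its fully parabolic version on $\R^2$, global existence below the
mass $8\pi$ is due to Calvez--Corrias \cite{CC} and Mizoguchi \cite{Mi}, and
Hosono \cite{Ho1} recently treated general data of mass exactly $8\pi$. Uniform
boundedness on the whole space is more delicate. In the full subcritical range it
was obtained only lately, for radial solutions \cite{Ho2}.

In \eqref{sys} the signal is produced through an intermediate substance $w$, and
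this moves the critical dimension to four. Indeed, the transformation
\begin{equation}\label{scaling}
(u,v,w)\mapsto\big(\mu^4u,\ v,\ \mu^2w\big)(\mu^2t,\mu x),\qquad \mu>0,
\end{equation}
preserves the mass and only changes $\lm_i$ into $\mu^2\lm_i$. Fujie--Senba
\cite{FS1,FS2} found the Lyapunov functional and the threshold $(8\pi)^2$ on
bounded domains, and Hosono--Ogawa \cite{HO} studied the Cauchy problem with
elliptic signal equations. Mao--Liu--Li \cite{MLL} recently constructed radial
solutions in a ball which blow up in finite time, for every supercritical mass.

For \eqref{sys} itself, the best results known to us are those of
Hosono--Lauren\c{c}ot \cite[Theorems~1.2 and~1.3]{HL}. For data with
$(1+u_0)\log(1+u_0)\in L^1$ and $w_0\in L^1$, they prove global existence when
$M<M_c$. They prove boundedness when $M<M_c/\sqrt3$, $\lm_1,\lm_2>0$ and
$v_0\in L^1$, and they conjecture that the factor $1/\sqrt3$ can be removed.

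We work with their notion of solution. Fix $2<p_0<4$ and $4p_0/(p_0+4)<q_0<2$.
A \emph{mild solution} on $[0,T)$ is a triple in
$C([0,T);L^1\times W^{2,2}\times L^2)$ which satisfies the three Duhamel
formulas associated with \eqref{sys}, and for which
$(t^{1/2}u,\,t^{1-2/p_0}v,\,t^{3/2-2/q_0}w)$ is continuous on $(0,T)$ and
bounded near $t=0$ with values in $L^{4/3}\times W^{2,p_0}\times W^{1,q_0}$.
The following result is the only one that we take from the chemotaxis literature.

\begin{prop}[{\cite[Proposition~1.1 and its proof]{HL}}]\label{LWP}
Assume that
\begin{equation}\label{data}
(u_0,v_0,w_0)\in L^1(\R^4)\times W^{2,2}(\R^4)\times L^2(\R^4),
\qquad u_0,v_0,w_0\ge0.
\end{equation}
Then \eqref{sys} has a unique maximal mild solution, defined on some $[0,T)$.
It is nonnegative and satisfies $\|u(t)\|_1=M$. For $t>0$ it is classical, and
the spatial derivatives of every order of $u$, $v$, $w$ lie in $L^{4/3}$,
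$L^{p_0}$, $L^{q_0}$ respectively, locally uniformly in time. If $T<\infty$,
then $\|u(t)\|_{4/3}+\|v(t)\|_{W^{2,p_0}}+\|w(t)\|_{W^{1,q_0}}\to\infty$ as
$t\to T$.
\end{prop}

\medskip\noindent\textbf{Main theorems.}
We state the results on existence first, and then those on boundedness.

\medskip\noindent\textbf{Existence of global solutions.}

\begin{thm}\label{thm:GE}
Let $d_1,d_2>0$ and $\lm_1,\lm_2\ge0$. If \eqref{data} holds and $M\le M_c$,
then the solution to \eqref{sys} is global.
\end{thm}

Thus the critical mass is allowed, and nothing is required of the data beyond
what the local theory needs. The range of masses cannot be enlarged.

\begin{thm}\label{thm:BU}
Let $d_1,d_2>0$ and $\lm_1,\lm_2\ge0$. Let $U\in C_c^\infty(\R^4)$ be
nonnegative and radial with $\|U\|_1>M_c$, and set
\[
u_0=\mu^4U(\mu\,\cdot),\quad w_0=(-d_2\Delta+\lm_2+1)^{-1}u_0,\quad
v_0=(-d_1\Delta+\lm_1+1)^{-1}w_0 .
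\]
For all large $\mu$, the maximal existence time satisfies $T\le C/\log\mu$ with
$C$ independent of $\mu$, and $\limsup_{t\to T}\|u(t)\|_\infty=\infty$.
\end{thm}

Theorem~\ref{thm:BU} is the whole-space counterpart of the theorem of
\cite{MLL}, and we include it to show sharpness. Its proof follows the scheme of
that paper, which builds on Winkler \cite{Wi} and Mizoguchi--Winkler \cite{MW}.

\medskip\noindent\textbf{Strategy of the proof of Theorem~\ref{thm:GE}.}
The central step is the scale-invariant estimate of
Proposition~\ref{prop:main}: if the part of $u(t)$ lying above the level
$Mt^{-2}$ has mass at most $M_c-\delta$, then $t^2\|u(t)\|_\infty\le C$. Let
$\Lambda$ be the maximum of $t^2\|u(t)\|_\infty$, rescaled so that it is attained
at $t=1$. We apply the modified Lyapunov functional of \cite{Na,HL} to an
artificially damped signal. This bounds the dissipation by $C\log\Lambda$, and
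shows that $\N v$ differs from the field of an elliptic problem by at most a
power of $\log\Lambda$. A virial estimate then provides a time at which $u$ is
spread over a length that is a negative power of $\log\Lambda$. Restarting the
Lyapunov functional at that time, we arrive at
\[
\Lambda\le C(\log\Lambda)^{C},
\]
which bounds $\Lambda$. The symmetrization and the small-mass regularity
criterion used along the way are classical tools for parabolic-elliptic systems
\cite{SS}. The weight in the virial estimate is inspired by Wei \cite{Wei} and
Fournier--Tardy \cite{FT}.

When $M=M_c$, it remains to show that some mass stays below the level
$Mt^{-2}$. For this we estimate the entropy of the free heat flow
$e^{t\Delta}u_0$ relative to $u(t)$, by an inequality known for Fokker--Planck
equations \cite{BRS}. This replaces the separate interior and exterior estimates
used at the critical mass in the plane \cite{Ho1}.

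\medskip\noindent\textbf{Boundedness of solutions.}

\begin{thm}\label{thm:Bdd}
Let $d_1,d_2>0$ and $\lm_1,\lm_2\ge0$, and assume \eqref{data}.
\begin{enumerate}
\item[(i)] If $M<M_c$, then
\begin{equation}\label{decay}
\|u(t)\|_p\le Ct^{-2(1-\frac1p)},\qquad 1\le p\le\infty,
\end{equation}
for all $t>0$. The constant depends only on $d_1$, $d_2$, $M$ and an upper bound
for $\|\N v_0\|_4+\|w_0\|_2$.
\item[(ii)] If $M\le M_c$ and $\lm_1+\lm_2>0$, then for each $t_0>0$ the
estimate \eqref{decay} holds on $[t_0,\infty)$, with a constant depending on the
solution and on $t_0$. Moreover,
\begin{equation}\label{asym}
\lim_{t\to\infty}t^{2(1-\frac1p)}\|u(t)-MG_t\|_p=0,\qquad 1\le p\le\infty.
\end{equation}
\end{enumerate}
In both cases, for each $t_0>0$,
\begin{equation}\label{bdd}
\sup_{t\ge t_0}\big(\|u(t)\|_p+\|v(t)\|_p+\|w(t)\|_p\big)<\infty
\end{equation}
for $p=\infty$. If also $\lm_1,\lm_2>0$ and $v_0,w_0\in L^1(\R^4)$, then
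\eqref{bdd} holds for all $1\le p\le\infty$.
\end{thm}

The restriction to $t\ge t_0$ is unavoidable for unbounded data. The last
assertion proves the conjecture of \cite{HL} and extends it to $M=M_c$. By
Theorems~\ref{thm:BU} and~\ref{thm:Bdd}, when $\lm_1+\lm_2>0$, all solutions of
mass $M$ are global and bounded if and only if $M\le M_c$. In particular, there
is then no infinite-time aggregation at the critical mass. One case is not
settled here: if $M=M_c$ and $\lm_1=\lm_2=0$, solutions are global, but we do not
know whether they are bounded.

\medskip\noindent\textbf{Strategy of the proof of Theorem~\ref{thm:Bdd}.}
Part (i) is a direct consequence of Proposition~\ref{prop:main}. For (ii), we
observe that degradation keeps $\|\N v(t)\|_2$ bounded, while
$\|e^{t\Delta}u_0\|_\infty$ is integrable at $t=\infty$ in four dimensions. The
relative entropy therefore stays bounded, so that a fixed fraction of the mass
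remains dispersed for all time. The rest of the mass is subcritical.

\section{Local-in-time solutions and the signal kernel}

We write $B_r(x)$ for balls, $B_r=B_r(0)$, and integrals without a domain are
over $\R^4$. We put
\[
\gamma:=\frac1{8\pi^2d_1d_2}=\frac8{M_c},\qquad
A_i:=-d_i\Delta+\lm_i,\qquad \lm:=\max\{\lm_1,\lm_2\}.
\]
We call a solution \emph{regular} if $u,v,w\in C^1([0,T);H^k(\R^4))$ for every
$k$. By Proposition~\ref{LWP}, the Sobolev embedding and parabolic smoothing,
every solution becomes regular after a positive shift in time. Solutions with
Schwartz data are regular by persistence of regularity. This regularity justifies
all integrations by parts below.

We note that
\begin{equation}\label{crit}
T<\infty\quad\Longrightarrow\quad\limsup_{t\to T}\|u(t)\|_\infty=\infty .
\end{equation}
Indeed, if $u$ is bounded near a finite $T$, then it is bounded there in every
$L^p$. Duhamel's formula bounds $w$ in $W^{1,p_0}\cap W^{1,q_0}$ and then $v$ in
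$W^{2,p_0}$, contrary to Proposition~\ref{LWP}.

Eliminating $w$ from the Duhamel formulas gives
\begin{equation}\label{rep}
v(t)=v^L(t)+\int_0^tK_s*u(t-s)\,ds,\qquad v^L(t):=e^{-tA_1}v_0+K_t*w_0,
\end{equation}
where
\[
K_s:=\int_0^se^{-\lm_1\sigma-\lm_2(s-\sigma)}G_{d_1\sigma+d_2(s-\sigma)}\,d\sigma .
\]
The time $d_1\sigma+d_2(s-\sigma)$ is comparable to $s$. Hence, with
$\theta(s):=\min\{s,1/\lm\}\le s$, for $0\le j\le3$ and $1\le p\le\infty$,
\begin{equation}\label{K}
|\N^jK_s(x)|\le C\theta(s)s^{-2-\frac j2}e^{-c|x|^2/s},\qquad
\|\N^jK_s\|_p\le C\theta(s)s^{-2+\frac2p-\frac j2},
\end{equation}
where $C,c>0$ depend only on $d_1,d_2$. In particular,
\begin{gather}
\|\N v^L(t)\|_\infty\le Ct^{-\frac12}\big(\|\N v_0\|_4+\|w_0\|_2\big),\label{vL}\\
\|\N K_s*f\|_\infty\le C\min\big\{s^{\frac12}\|f\|_\infty,\ s^{-\frac32}\|f\|_1\big\}.\label{Kf}
\end{gather}
For $f\ge0$, set $Q_r(f):=\sup_x\int_{B_r(x)}f$. Covering $\R^4$ by the balls of
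radius $\sqrt s$ centered on $\sqrt s\,\mathbb Z^4$ and summing the Gaussian
bound, we also get
\begin{equation}\label{KQ}
\|\N K_s*f\|_\infty\le Cs^{-\frac32}Q_r(f),\qquad 0<s\le r^2 .
\end{equation}

The fundamental solution of $(A_1+1)(A_2+1)$ is
\[
\Gamma:=\int_0^\infty e^{-s}K_s\,ds
=\int_0^\infty\!\!\int_0^\infty e^{-(1+\lm_1)s_1-(1+\lm_2)s_2}
G_{d_1s_1+d_2s_2}\,ds_1ds_2 .
\]
It is positive, radial and decreasing, and $\|\Gamma\|_1\le1$.

\begin{lem}\label{lem:Gamma}
We have $\N\Gamma(x)=-\kappa(|x|)x$ with $0\le\kappa(r)\le\gamma r^{-2}$, and
\begin{equation}\label{Gup}
\Gamma(x)\le\gamma\log^+\frac1{|x|}+C(d_1,d_2).
\end{equation}
Moreover, with $C=C(d_1,d_2,\lm)$,
\begin{equation}\label{Glow}
\Big|\N\Gamma(x)+\gamma\frac x{|x|^2}\Big|\le C\quad(x\ne0),\qquad
\Gamma(x)\ge\gamma\log\frac1{|x|}-C\quad(0<|x|\le1).
\end{equation}
\end{lem}

\begin{pr}{Lemma~\ref{lem:Gamma}}
We have $\N G_\sigma=-xG_\sigma/(2\sigma)$ and
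\[
\int_0^\infty\!\!\int_0^\infty
\frac{G_{d_1s_1+d_2s_2}(x)}{2(d_1s_1+d_2s_2)}\,ds_1ds_2
=\frac1{2d_1d_2}\int_0^\infty G_\sigma(x)\,d\sigma=\frac\gamma{|x|^2}.
\]
This gives the bound on $\kappa$. It also shows that
\[
\Big|\N\Gamma(x)+\gamma\frac x{|x|^2}\Big|
\le C(d_1,d_2,\lm)\int_0^\infty\min\{1,\sigma\}\,\sigma\|\N G_\sigma\|_\infty\,d\sigma<\infty .
\]
By \eqref{K}, $0\le\Gamma\le C(d_1,d_2)$ on $\{|x|\ge1\}$. The two bounds on
$\Gamma$ follow by integrating along rays from the unit sphere.
\end{pr}

Finally, we define the modified entropy and the reduced energy by
\[
\Sm(f):=\int(1+f)\log(1+f)\,dx,\qquad
\E(f):=\Sm(f)-\frac12\int f\,\Gamma*f\,dx .
\]
Young's inequality $ab\le(1+a)\log(1+a)+e^b-1$ for $a,b\ge0$ yields
\begin{equation}\label{Young}
\alpha\int f(y)\log^+\frac1{|x-y|}\,dy\le\Sm(f)+\int_{B_1}|y|^{-\alpha}dy,
\qquad 0<\alpha<4,\ x\in\R^4 .
\end{equation}

\section{Existence of global solutions}

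\subsection{Modified Lyapunov functional with a damped signal}\label{ss:Lyap}

In this subsection, $(u,v,w)$ is a regular solution of arbitrary mass $M$, and
$C$ depends only on $d_1$, $d_2$ and $M$. Set
\[
\ell:=\log(1+u),\qquad J:=u\N(\ell-v),\qquad \D:=\int u|\N(\ell-v)|^2dx .
\]
Since $(1+u)\N\ell=\N u$ and $\ell\le\sqrt u$, we have
\begin{gather}
\N u-u\N v=J+\N\ell,\qquad \pt_tu=\N\cdot J+\Delta\ell,\label{flux}\\
\|\ell\|_2^2\le M,\qquad \|J\|_1^2\le M\D,\qquad
\|J\|_2^2\le\|u\|_\infty\D.\label{Jest}
\end{gather}
Given a starting time $t_0\in[0,T)$, we freeze $u$ before $t_0$ and define, for
$t\in[t_0,T)$,
\begin{equation}\label{z}
z(t):=\int_0^\infty e^{-s}K_s*u\big(\max\{t-s,t_0\}\big)\,ds,\qquad b:=\N(v-z).
\end{equation}
Equivalently, $z$ solves
\begin{equation}\label{zeq}
\begin{gathered}
\pt_t^2z+(A_1+A_2+2)\pt_tz+(A_1+1)(A_2+1)z=u,\\
z(t_0)=\Gamma*u(t_0),\qquad\pt_tz(t_0)=0 .
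\end{gathered}
\end{equation}
We also need the residual field
\[
R:=\N v-\N\Gamma*u,
\]
which does not depend on $t_0$.

\begin{lem}\label{lem:Lyap}
For $t_0\le t<T$,
\begin{equation}\label{energy}
\E(u(t))+\frac12\int_{t_0}^t\D\,ds
\le\E(u(t_0))+C\int_{t_0}^t\big(1+\|b\|_\infty^2\big)ds,
\end{equation}
and, for all $x\in\R^4$,
\begin{equation}\label{memory}
|R(t,x)|\le\|b(t)\|_\infty+C
+C\int_0^{t-t_0}\!\!\int_s^\infty e^{-\sigma}
\big(|\N^2K_\sigma|*|J(t-s)|\big)(x)\,d\sigma\,ds .
\end{equation}
\end{lem}

\begin{pr}{Lemma~\ref{lem:Lyap}}
Consider the functional of \cite{FS1,HL} with $z$ in place of $v$:
\[
\F:=\Sm(u)-\int uz\,dx+\frac12\|\pt_tz\|_2^2+\frac12\int z\,(A_1+1)(A_2+1)z\,dx .
\]
Completing the square, as in \cite{CC,HL}, gives
\[
\F=\E(u)+\frac12\|\pt_tz\|_2^2
+\frac12\int(z-\Gamma*u)\,(A_1+1)(A_2+1)(z-\Gamma*u)\,dx .
\]
Thus $\F\ge\E(u)$, with equality at $t_0$. By \eqref{zeq}, \eqref{flux} and the
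conservation of mass,
\begin{align*}
\frac{d\F}{dt}
&=\int(\ell-z)\pt_tu\,dx-\int\pt_tz\,(A_1+A_2+2)\pt_tz\,dx\\
&\le-\int\big(\N(\ell-v)+b\big)\cdot J\,dx-\int\N(\ell-z)\cdot\N\ell\,dx\\
&\le-\frac12\D+\frac M2\|b\|_\infty^2+\frac14\|\N z\|_2^2 .
\end{align*}
By \eqref{K}, $\|\N z\|_2\le CM\int_0^\infty e^{-s}s^{-1/2}ds$, and
\eqref{energy} follows.

Next, \eqref{z} implies
\[
\N z(t)-\N\Gamma*u(t)
=-\int_0^{t-t_0}\!\!\int_s^\infty e^{-\sigma}\N K_\sigma*\pt_tu(t-s)\,d\sigma\,ds .
\]
We insert \eqref{flux} and move the derivatives onto the kernel. The term with
$\N\cdot J$ gives the double integral in \eqref{memory}. The term with
$\Delta\ell$ is bounded by
\[
\sqrt M\int_0^\infty\sigma e^{-\sigma}\|\N\Delta K_\sigma\|_2\,d\sigma
\le C\int_0^\infty e^{-\sigma}\sigma^{-\frac12}d\sigma .
\]
Since $R=b+\N z-\N\Gamma*u$, this proves \eqref{memory}.
\end{pr}

For a bounded and compactly supported vector field $X\in W^{1,2}$, we define the
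virial
\[
\V(X):=\int u\,\N\cdot X\,dx+\int uX\cdot\N\Gamma*u\,dx .
\]
Testing the first identity in \eqref{flux} against $X$ gives
$\V(X)=\int(\ell\,\N\cdot X-J\cdot X-uX\cdot R)\,dx$. Hence
\begin{equation}\label{virial}
|\V(X)|\le C\Big(\|\N\cdot X\|_2+\|X\|_\infty\sqrt\D+\|X\cdot R\|_\infty\Big).
\end{equation}

\subsection{A scale-invariant estimate}

\begin{prop}\label{prop:main}
Let $M,N>0$ and $0<\delta<M_c$. Let $(u,v,w)$ be a regular solution of mass $M$
with $\|\N v_0\|_4+\|w_0\|_2\le N$. Assume that, for some $\tau\in(0,T)$,
\begin{equation}\label{hyp}
\int\big(u(t)-Mt^{-2}\big)_+dx\le M_c-\delta,\qquad 0<t\le\tau .
\end{equation}
Then $t^2\|u(t)\|_\infty\le C$ on $(0,\tau]$, where $C$ depends only on
$d_1,d_2,M,N,\delta$.
\end{prop}

In this subsection all constants depend only on $d_1,d_2,M,N,\delta$. It is
essential that they are independent of $\lm_1,\lm_2$, since we shall use
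\eqref{scaling}. We set
\[
\beta:=\delta/M_c\in(0,1).
\]
The first lemma does not use \eqref{hyp}.

\begin{lem}[Small local mass]\label{lem:eps}
There are $\ep,C>0$ with the following property. If $I=[t_1,t_1+r^2]\subset[0,T)$
and $Q_r(u(t))\le\ep$ for all $t\in I$, then $(t-t_1)^2\|u(t)\|_\infty\le C$
on $I$.
\end{lem}

\begin{pr}{Lemma~\ref{lem:eps}}
Let $P>0$ be the maximum of $(t-t_1)^2\|u(t)\|_\infty$ on $I$, attained at
$t_2=t_1+h$. Put $a:=\|u(t_2)\|_\infty=Ph^{-2}$, so that $\|u\|_\infty\le4a$ on
$[t_2-h/2,t_2]$. For $t\in[t_2-h/4,t_2]$, we split the integral in \eqref{rep} at
$s=h/4$ and use \eqref{vL}--\eqref{KQ}:
\[
\|\N v(t)\|_\infty\le Ch^{-\frac12}
+C\int_0^{h/4}\min\big\{as^{\frac12},\ep s^{-\frac32}\big\}ds
\le Ca^{\frac14}\big(P^{-\frac14}+\ep^{\frac34}\big).
\]
Let $\sigma:=(2M/a)^{1/2}$. If $\sigma>h/4$, then $P<32M$. Otherwise, Duhamel's
formula for $u$ on $[t_2-\sigma,t_2]$ gives
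\[
a\le M\sigma^{-2}+C\sigma^{\frac12}a^{\frac54}\big(P^{-\frac14}+\ep^{\frac34}\big).
\]
As $M\sigma^{-2}=a/2$ and $\sigma^{1/2}a^{1/4}=(2M)^{1/4}$, we obtain
$1\le C_1(P^{-1/4}+\ep^{3/4})$ with $C_1$ independent of $\ep$. The choice
$\ep=(2C_1)^{-4/3}$ gives $P\le(2C_1)^4$.
\end{pr}

In the next two lemmas we assume \eqref{hyp} with $\tau=1$. In particular,
\begin{equation}\label{hyp1}
\int\big(u(t)-4M\big)_+dx\le M_c-\delta,\qquad \tfrac12\le t\le1 .
\end{equation}

\begin{lem}[Propagation of the entropy]\label{lem:entropy}
Let $\frac12\le t_0<1$ and $0<r\le\frac12$. Assume that
$\|u(t)\|_\infty\le r^{-4}$ for $t\in[t_0-r^2,t_0]$, and define $b$ by \eqref{z}.
Then
\[
\sup_{t_0\le t\le1}\Sm(u(t))+\int_{t_0}^1\big(\D+\|b\|_\infty^2\big)dt\le C\log\frac1r .
\]
\end{lem}

\begin{pr}{Lemma~\ref{lem:entropy}}
Let $t\in[t_0,1]$. By \eqref{rep} and \eqref{z},
\begin{align*}
b(t)={}&\N v^L(t)+\int_0^{t-t_0}(1-e^{-s})\N K_s*u(t-s)\,ds\\
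&+\int_{t-t_0}^t\N K_s*u(t-s)\,ds-\int_{t-t_0}^\infty e^{-s}\N K_s*u(t_0)\,ds .
\end{align*}
The first line is bounded by $C$, by \eqref{vL} and \eqref{Kf}. In the second
line, $s\le r^2$ forces $t-s\in[t_0-r^2,t_0]$. So \eqref{Kf} bounds both
integrands by $Cr^{-3}$ for $s\le r^2$, and by $Cs^{-3/2}$ for all $s$. Therefore
\[
\|b(t)\|_\infty\le C(t-t_0+r^2)^{-\frac12},\qquad
\int_{t_0}^1\|b\|_\infty^2\,dt\le C\log\frac1r .
\]
We also have $\E(u(t_0))\le\Sm(u(t_0))\le M+M\log(1+r^{-4})\le C\log(1/r)$.

In view of \eqref{energy}, it remains to bound $\Sm$ by $\E$. We use
$u\le(u-4M)_++4M$ and $\|\Gamma*u\|_1\le M$, and then \eqref{hyp1}, \eqref{Gup}
and \eqref{Young} with $\alpha=4-2\beta$. This gives
\[
\frac12\int u\,\Gamma*u\,dx\le\frac{M_c-\delta}2\|\Gamma*u\|_\infty+2M^2
\le\frac{4-4\beta}{4-2\beta}\,\Sm(u)+C .
\]
Hence $\E(u(t))\ge\frac\beta2\Sm(u(t))-C$ on $[\frac12,1]$, and the lemma follows.
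\end{pr}

\begin{lem}[Virial estimate]\label{lem:virial}
For $t\in[\frac12,1]$ and $\rho>0$,
\[
Q_\rho(u(t))\le C\rho^\beta\Big(1+\sqrt{\D(t)}+\|R(t)\|_\infty\Big).
\]
\end{lem}

\begin{pr}{Lemma~\ref{lem:virial}}
By translation, it is enough to consider balls centered at the origin. Fix
$r_0>0$ with $4M|B_{2r_0}|=\delta/2$. Then \eqref{hyp1} gives
\begin{equation}\label{locmass}
\frac\gamma2\int_{B_{2r_0}}u\,dx\le\frac\gamma2\Big(M_c-\frac\delta2\Big)=4-2\beta .
\end{equation}
Let $\omega(x):=(|x|^{-\beta}-r_0^{-\beta})_+$ and $X(x):=\omega(x)x$. This field
is bounded, belongs to $W^{1,2}$, and satisfies
\[
\N\cdot X=(4-\beta)\omega-\beta r_0^{-\beta}\mathbf 1_{B_{r_0}} .
\]
By symmetrization,
\[
\int uX\cdot\N\Gamma*u\,dx
=-\frac12\iint\kappa(|x-y|)\big(X(x)-X(y)\big)\cdot(x-y)\,u(x)u(y)\,dxdy .
\]
Since $\omega$ is radial and nonincreasing,
\begin{align*}
\big(X(x)-X(y)\big)\cdot(x-y)
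&=\frac{\omega(x)+\omega(y)}2|x-y|^2+\frac{\omega(x)-\omega(y)}2\big(|x|^2-|y|^2\big)\\
&\le\frac{\omega(x)+\omega(y)}2|x-y|^2 .
\end{align*}
By Lemma~\ref{lem:Gamma} and \eqref{locmass}, the pairs in
$B_{2r_0}\times B_{2r_0}$ thus contribute at least $-(4-2\beta)\int u\omega\,dx$.
For any other pair, either $X(x)=X(y)=0$ or $|x-y|\ge r_0$, so these pairs
contribute at least $-\gamma M^2\|X\|_\infty/r_0$. Altogether,
\[
\V(X)\ge\beta\int u\omega\,dx-C .
\]
We conclude by \eqref{virial} and the inequality
$\mathbf 1_{B_\rho}\le\rho^\beta(\omega+r_0^{-\beta})$.
\end{pr}

\begin{pr}{Proposition~\ref{prop:main}}
Let $\Lambda>0$ be the maximum of $t^2\|u(t)\|_\infty$ on $[0,\tau]$. The scaling
\eqref{scaling} preserves $\Lambda$, $M$, $\|\N v_0\|_4$, $\|w_0\|_2$ and the form
of \eqref{hyp}. We may therefore assume that the maximum is attained at $t=1$, and
take $\tau=1$. We may also assume that $L:=\log\Lambda\ge e$. Then
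\[
\|u(1)\|_\infty=\Lambda,\qquad \|u(t)\|_\infty\le16\Lambda\quad\text{for }\tfrac14\le t\le1 .
\]

\smallskip\noindent\textbf{Step 1: dissipation and residual.}
Lemma~\ref{lem:entropy} with $t_0=\frac12$ and $r=(16\Lambda)^{-1/4}$ gives
$\int_{1/2}^1(\D+\|b\|_\infty^2)\,dt\le CL$. By \eqref{K} and \eqref{Jest}, on
$[\frac12,1]$,
\[
\big\||\N^2K_\sigma|*|J|\big\|_\infty
\le C\min\big\{\sigma^{-2},\Lambda^{\frac12}\sigma^{-1}\big\}\sqrt\D .
\]
So the double integral in \eqref{memory} is bounded by the time convolution of
$\sqrt\D\,\mathbf 1_{[1/2,1]}$ with a kernel of $L^1$-norm at most
\[
C\int_0^\infty e^{-\sigma}\min\big\{\sigma^{-1},\Lambda^{\frac12}\big\}d\sigma\le CL .
\]
By Young's convolution inequality,
\begin{equation}\label{Z}
\int_{1/2}^1Z(t)\,dt\le CL^3,\qquad Z:=1+\D+\|R\|_\infty^2 .
\end{equation}

\smallskip\noindent\textbf{Step 2: a good time interval.}
Let $0<\rho\le\frac12$. The interval $[\frac12,\frac34]$ contains at least
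$1/(8\rho^2)$ non-overlapping intervals of length $\rho^2$. By \eqref{Z}, one of
them, say $I=[t_1,t_1+\rho^2]$, satisfies $\int_IZ\,dt\le C\rho^2L^3$. Pick
$t'\in I$ with $Z(t')\le CL^3$.

Let $\chi$ be a standard cut-off function, equal to $1$ on $B_\rho(x)$ and
supported in $B_{2\rho}(x)$. Then $\|\N\chi\|_\infty\le C/\rho$ and
$\|\Delta\chi\|_2\le C$, so \eqref{flux} and \eqref{Jest} give
\[
\int_I\Big|\frac d{dt}\int\chi u\,dx\Big|\,dt
\le C\int_I\big(\rho^{-1}\sqrt\D+1\big)dt\le C\rho L^{\frac32}.
\]
Together with Lemma~\ref{lem:virial} at time $t'$, this yields
\[
Q_\rho(u(t))\le Q_{2\rho}(u(t'))+C\rho L^{\frac32}\le C_2\rho^\beta L^{\frac32},
\qquad t\in I,
\]
with $C_2$ independent of $\rho$. We now fix
\[
\rho:=\min\Big\{\frac12,\ \big(\ep C_2^{-1}L^{-\frac32}\big)^{\frac1\beta}\Big\},
\]
so that $\log(1/\rho)\le C\log L$. By Lemma~\ref{lem:eps},
$\|u(t)\|_\infty\le C\rho^{-4}$ on the second half of $I$.

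\smallskip\noindent\textbf{Step 3: restarting the Lyapunov functional.}
By Step~2, Lemma~\ref{lem:entropy} applies with $t_0=t_1+\rho^2\le\frac34$ and
$r=c\rho$ for a small constant $c>0$. It gives $\Sm(u(t))\le C\log L$ on
$[\frac34,1]$. By \eqref{Young} with $\alpha=1$,
\[
Q_r(u(t))\log\frac1r\le C_3\log L,\qquad \tfrac34\le t\le1,\quad 0<r<1 .
\]
Take $r=L^{-\nu}$ with $\nu:=\max\{1,C_3/\ep\}$. Then $r<\frac12$ and
$Q_r(u(t))\le\ep$ on $[1-r^2,1]$. A second application of Lemma~\ref{lem:eps}
gives
\[
\Lambda=\|u(1)\|_\infty\le Cr^{-4}=C(\log\Lambda)^{4\nu}.
\]
Hence $\Lambda\le C$.
\end{pr}

\subsection{Comparison with the heat flow}

To verify \eqref{hyp} at the critical mass, we combine a relative entropy
estimate of the type found in \cite{BRS} with the Bretagnolle--Huber inequality
\cite{BH}. Both are proved here in the form we need.

\begin{lem}\label{lem:escape}
Let $(u,v,w)$ be a regular solution, and set
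\[
\Theta(t):=\frac14\int_0^t\|e^{s\Delta}u_0\|_\infty\|\N v(s)\|_2^2\,ds .
\]
Then, for $0<t<T$,
\[
\int\big(u(t)-Mt^{-2}\big)_+dx\le M-\frac M2e^{-\Theta(t)/M}.
\]
Moreover, $\Theta$ is bounded on $[0,T)$ if $T<\infty$ or if $\lm_1+\lm_2>0$.
\end{lem}

\begin{pr}{Lemma~\ref{lem:escape}}
Let $g(t):=e^{t\Delta}u_0$, which is positive for $t>0$. For $\eta>0$, set
\[
\psi:=\log\frac{g+\eta}{u+\eta},\qquad
H_\eta:=\int\big[(g+\eta)\psi-g+u\big]dx .
\]
The integrand lies between $0$ and $(g-u)^2/\eta$, and $H_\eta(0)=0$. Using
$\N g-e^\psi\N u=(g+\eta)\N\psi$ and $e^\psi u\le g+\eta$, we compute
\begin{align*}
\frac{dH_\eta}{dt}&=\int\big[\psi\,\pt_tg+(1-e^\psi)\pt_tu\big]dx\\
&=-\int(g+\eta)|\N\psi|^2dx-\int e^\psi u\,\N\psi\cdot\N v\,dx
\le\frac14\int(g+\eta)|\N v|^2dx .
\end{align*}
We integrate in time and let $\eta\to0$. Since $g$ and $u$ have the same mass,
Fatou's lemma gives $\int g\log(g/u)\,dx\le\Theta(t)$. By Jensen's inequality for
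the probability measure $g\,dx/M$ and the Cauchy--Schwarz inequality,
\[
M^2e^{-\Theta/M}\le\Big(\int\sqrt{ug}\,dx\Big)^2
\le\int\max\{u,g\}\,dx\int\min\{u,g\}\,dx\le2M\int\min\{u,g\}\,dx .
\]
As $g(t)\le Mt^{-2}$, we have $(u-Mt^{-2})_+\le u-\min\{u,g\}$. This proves the
first assertion.

Next, $\|g(s)\|_\infty\le\min\{\|u_0\|_\infty,Ms^{-2}\}$ is integrable on
$(0,\infty)$. By \eqref{rep} and \eqref{K},
\[
\|\N v(t)\|_2\le\|\N v_0\|_2+C\theta(t)t^{-\frac12}\|w_0\|_2
+CM\int_0^t\theta(s)s^{-\frac32}ds .
\]
Since $\theta(s)=\min\{s,1/\lm\}$, the right-hand side is bounded on bounded time
intervals, and on $(0,\infty)$ if $\lm>0$.
\end{pr}

\begin{pr}{Theorem~\ref{thm:GE}}
After a shift in time, we may assume that the solution is regular. Suppose that
$T<\infty$. Since $M\le M_c$, Lemma~\ref{lem:escape} shows that \eqref{hyp} holds
for every $\tau<T$ with
\begin{equation}\label{delta}
\delta=\frac M2\exp\Big(-\frac1M\sup_{[0,T)}\Theta\Big)\in(0,M_c).
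\end{equation}
Proposition~\ref{prop:main} then gives $\|u(t)\|_\infty\le Ct^{-2}$ on $(0,T)$,
which contradicts \eqref{crit}.
\end{pr}

\section{Boundedness of solutions}

\begin{pr}{Theorem~\ref{thm:Bdd}}
The solution is global by Theorem~\ref{thm:GE}.

\smallskip\noindent\textbf{Step 1: the case $M<M_c$.}
Let $N\ge\|\N v_0\|_4+\|w_0\|_2$. Since $W^{2,2}$ embeds in $W^{1,4}$, we have
$\|\N v(t_0)\|_4+\|w(t_0)\|_2\le N+1$ for small $t_0>0$. The solution restarted at
$t_0$ is regular and satisfies \eqref{hyp} with $\delta=M_c-M$. Hence
$(t-t_0)^2\|u(t)\|_\infty\le C(d_1,d_2,M,N)$ for $t>t_0$. Letting $t_0\to0$ and
interpolating with the mass proves (i).

\smallskip\noindent\textbf{Step 2: uniform bounds.}
From now on we move the origin of time to an arbitrary $t_0>0$, so that the
solution is regular, and we let constants depend on the solution. If $M\le M_c$
and $\lm>0$, then $\Theta$ is bounded on $[0,\infty)$ by Lemma~\ref{lem:escape}.
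So \eqref{hyp} holds for all $\tau$ with the fixed $\delta$ of \eqref{delta}, and
Proposition~\ref{prop:main} applies. In both cases (i) and (ii) we thus have
\begin{equation}\label{udec}
\|u(t)\|_\infty\le C(1+t)^{-2},\qquad t\ge0 .
\end{equation}
This gives the decay estimate in (ii). It also gives
$\|w(t)\|_\infty\le\|w_0\|_\infty+\int_0^t\|u\|_\infty\,ds\le C$. By \eqref{rep}
and \eqref{K},
\[
\|v(t)\|_\infty\le\|v_0\|_\infty+C\|w_0\|_2
+C\int_0^{t/2}\frac{s\,ds}{(1+t)^2}+CM\int_{t/2}^t\frac{ds}s\le C .
\]
If $\lm_1,\lm_2>0$ and $v_0,w_0\in L^1$, the Duhamel formulas give
$\|w(t)\|_1\le\|w_0\|_1+M/\lm_2$ and
$\|v(t)\|_1\le\|v_0\|_1+\lm_1^{-1}\sup_s\|w(s)\|_1$. This proves the assertions
about \eqref{bdd}.

\smallskip\noindent\textbf{Step 3: asymptotic profile.}
Let $\lm>0$, so that $\theta\le1/\lm$ in \eqref{K}. By \eqref{rep} and
\eqref{udec}, for $t\ge1$,
\[
\|\N v(t)\|_\infty\le Ct^{-\frac32}\big(\|v_0\|_2+\|w_0\|_2\big)
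+Ct^{-2}\int_0^{t/2}s^{-\frac12}ds+CM\int_{t/2}^ts^{-\frac52}ds\le Ct^{-\frac32}.
\]
As $\N v$ is bounded for $t\le1$, we obtain
$\|u\N v(s)\|_p\le C(1+s)^{-2(1-1/p)-3/2}$ for $s\ge0$. Consequently, for $t\ge1$,
\begin{align*}
\|u(t)-e^{t\Delta}u_0\|_p
&\le Ct^{-2(1-\frac1p)-\frac12}\int_0^{t/2}\|u\N v\|_1\,ds
+C\int_{t/2}^t(t-s)^{-\frac12}\|u\N v\|_p\,ds\\
&\le Ct^{-2(1-\frac1p)-\frac12}.
\end{align*}
The classical asymptotics of the heat equation with integrable data give
$t^{2(1-1/p)}\|e^{t\Delta}u_0-MG_{t+t_0}\|_p\to0$. Undoing the shift in time, we
obtain \eqref{asym}.
\end{pr}

\section{Finite-time blow-up above the critical mass}

In this section the data are those of Theorem~\ref{thm:BU}. They are nonnegative
radial Schwartz functions, so the solution is regular and, by uniqueness, radial.
We use the notation of Subsection~\ref{ss:Lyap} with $t_0=0$, and we only consider
times $t<T_1:=\min\{1,T\}$. Constants depend on $d_1,d_2,\lm_1,\lm_2$ and
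$M=\|U\|_1$, but not on $\mu$. We set
\[
m(r):=\int_{B_r}u(t)\,dx,\qquad
\Psi(\xi):=\frac\gamma2\xi(\xi-M_c)=\frac\gamma2\xi^2-4\xi .
\]
Newton's theorem in $\R^4$ states that the mean of $|x-y|^{-2}$ over the sphere
$\{|y|=s\}$ equals $\max\{|x|,s\}^{-2}$.

The first lemma is a variant of the entropy--cumulative mass inequality of
\cite[Section~2]{MLL}, and its proof uses the same device.

\begin{lem}\label{lem:excess}
We have $\displaystyle-\E(u)\le C+2\int_0^1\Psi(m(r))_+\frac{dr}r$.
\end{lem}

\begin{pr}{Lemma~\ref{lem:excess}}
Since $\log^+(1/|x-y|)\le\frac12\log(1+|x-y|^{-2})$, Jensen's inequality and
Newton's theorem bound the mean of this function over $\{|y|=s\}$ by
$\log^+(1/\max\{|x|,s\})+1$. Hence, by \eqref{Gup},
\[
\frac12\int u\,\Gamma*u\,dx
\le\frac\gamma2\iint\log^+\frac1{\max\{r,s\}}\,dm(r)\,dm(s)+C
=\frac\gamma2\int_0^1m^2\frac{dr}r+C .
\]
Next, let $f(x):=|\Psi(m(|x|))|/(2\pi^2|x|^4)$. The map $x\mapsto m(|x|)$ sends
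the measure $u\,dx$ to Lebesgue measure on $(0,M)$, so $f>0$ almost everywhere for
$u\,dx$. We integrate the inequality $u\log u\ge u\log f-f$ over $B_1$:
\begin{align*}
\Sm(u)\ge\int_{B_1}u\log u\,dx
\ge\int_0^{m(1)}\log\frac{|\Psi(\xi)|}{2\pi^2}\,d\xi
+4\int_0^1m\frac{dr}r-\int_0^1|\Psi(m)|\frac{dr}r .
\end{align*}
All these integrals converge, because $m(r)=O(r^4)$ and $\log|\Psi|\in L^1(0,M)$.
The first term on the right is at least $-C$. Combining the two estimates gives
$\E(u)\ge-C-\int_0^1(\Psi(m)+|\Psi(m)|)\,dr/r$.
\end{pr}

\begin{lem}\label{lem:radial}
For $0<t<T_1$ we have $\|b(t)\|_\infty\le C$ and
\[
\Psi(m(\rho))_+\le C\rho^{\frac12}\Big(1+\sqrt{\D(t)}+Y(t)\Big),\qquad 0<\rho\le1,
\]
where $Y(t):=\int_0^ts^{-3/4}\sqrt{\D(t-s)}\,ds$.
\end{lem}

\begin{pr}{Lemma~\ref{lem:radial}}
By the choice of $v_0$ and $w_0$, the function $z$ of \eqref{z} is the first
component of the solution to the two signal equations with $\lm_i+1$ in place of
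$\lm_i$, with source $u$ and the same data $(v_0,w_0)$. Comparing the analogue of
\eqref{rep} for $z$ with \eqref{z}, we find
$e^{-t}v^L(t)=\int_t^\infty e^{-s}K_s*u_0\,ds$. Therefore
\[
b(t)=(e^t-1)\int_t^\infty e^{-s}\N K_s*u_0\,ds
+\int_0^t(1-e^{-s})\N K_s*u(t-s)\,ds,
\]
and \eqref{Kf} gives $\|b(t)\|_\infty\le C$.

The mean of $x\mapsto e^{-c|x-y|^2/\sigma}$ over $\{|x|=r\}$ is at most
$C\min\{1,(\sqrt\sigma/r)^3\}\le C\sigma^{1/4}r^{-1/2}$, uniformly in $y$. Since
$|J|$ is radial, its convolution with a Gaussian equals its own spherical mean.
So \eqref{K} gives
$(|\N^2K_\sigma|*|J|)(x)\le C\sigma^{-7/4}|x|^{-1/2}\|J\|_1$, and \eqref{memory}
becomes
\[
|R(t,x)|\le C+C|x|^{-\frac12}Y(t).
\]
Let $\omega(r):=\min\{1,(2-r/\rho)_+\}$ and $X(x):=\omega(|x|)x$. Then
\eqref{virial} yields
\begin{equation}\label{V1}
|\V(X)|\le C\rho^{\frac12}\big(1+\sqrt\D+Y\big).
\end{equation}

We now bound $\V(X)$ from above. Since $2x\cdot(x-y)=|x-y|^2+|x|^2-|y|^2$, the
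mean of $x\cdot(x-y)/|x-y|^2$ over $\{|y|=s\}$ for $|x|=r$ is
\[
q(r,s)=\frac12+\frac{r^2-s^2}{2\max\{r,s\}^2}.
\]
We have $q\ge0$ and $q(r,s)+q(s,r)=1$. As $\omega$ is nonincreasing,
symmetrization gives
\[
\iint\omega(r)q(r,s)\,dm(r)\,dm(s)
\ge\frac12\iint\omega(\max\{r,s\})\,dm(r)\,dm(s)=\int\omega\,m\,dm .
\]
Using \eqref{Glow}, $|X|\le2\rho$ and $\N\cdot X\le4\omega$, we deduce that
\begin{equation}\label{V2}
\V(X)\le-\int_0^\infty\omega\,\Psi'(m)\,dm+C\rho .
\end{equation}
If $m(\rho)\le M_c$, there is nothing to prove. Otherwise $\Psi'(m(r))>0$ for
$r\ge\rho$, so the integral in \eqref{V2} is at least $\Psi(m(\rho))$. The claim
then follows from \eqref{V1}.
\end{pr}

\begin{pr}{Theorem~\ref{thm:BU}}
Lemmas~\ref{lem:excess} and~\ref{lem:radial}, together with \eqref{energy}, give
\[
-\E(u_0)-C_4+\frac12\int_0^t\D\,ds\le-\E(u(t))\le C_5\big(1+\sqrt{\D(t)}+Y(t)\big),
\qquad 0<t<T_1 .
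\]
Set $y_0:=-\E(u_0)-C_4-C_5$ and $y(t):=y_0+\frac12\int_0^t\D\,ds$, so that
$y\le C_5(\sqrt\D+Y)$.

For large $\mu$, the support of $u_0$ has diameter less than $1$, and
\eqref{Glow} gives
\[
\E(u_0)\le4M\log\mu-\frac\gamma2M^2\log\mu+C(U)=-\Psi(M)\log\mu+C(U).
\]
Since $\Psi(M)>0$, we have $y_0\ge\frac12\Psi(M)\log\mu>0$ for large $\mu$.

By Young's convolution inequality, $\int_0^tY^2ds\le16\int_0^t\D\,ds$ for $t<T_1$.
Hence
\[
\int_0^ty^2\,ds\le C_6\big(y(t)-y_0\big).
\]
The function $\zeta(t):=y_0+C_6^{-1}\int_0^ty^2ds$ therefore satisfies
$0<\zeta\le y$ and $\zeta'\ge\zeta^2/C_6$ on $[0,T_1)$. This forces
$T_1\le C_6/y_0$. For large $\mu$ the right-hand side is less than $1$, so
$T=T_1\le C/\log\mu$. The last assertion follows from \eqref{crit}.
\end{pr}

\end{document}
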